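\documentclass[aps,prl,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Beyond the Airy shape: the critical state of the Anderson transition to three loops}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the universal shape of a wavepacket spreading at the critical point of the Anderson transition, the quantity measured with the quasiperiodic atomic kicked rotor. It has so far been described by the Airy function of the self-consistent theory of localization, corrected near the origin by a fitted multifractal ansatz. Using the nonlinear $\sigma$ model, we obtain the complete wavevector dependence of the averaged intensity Green function to three loops, and from it the critical shape through order $\epsilon^3$ in dimension $d=2+\epsilon$. The self-consistent shape is exact to first order in $\epsilon$ and fails at second order. The kurtosis, the decay constant of the tails and the amplitude of the multifractal peak follow without adjustable parameter.
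\end{abstract}

\maketitle

A continuous phase transition is characterized by its critical exponents, and also by universal scaling functions, which carry much more information. For the Anderson metal-insulator transition~\cite{Anderson}, cold atom experiments give direct access to one such function, the shape of a wavepacket spreading at the threshold~\cite{Chabe,Lemarie,Madani}. In this letter, we calculate this shape in a systematic expansion whose leading term is the existing mean-field result, and we obtain the first two corrections to it.

The transition occurs in dimension $d>2$ and separates a diffusive phase from a localized one. Transport is described by the disorder-averaged intensity Green function (AIGF). We consider its projection $\Pi(p,t)$ on one axis, and call the coordinate $p$ because it is a momentum in the experiments. Its Fourier transform in $p$ and Laplace transform in $t$ (with $s=-i\omega$) can be written
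\begin{equation}
\hat\Pi(q,s)=\frac{1}{s\,\Phi(x)},\qquad x=\frac{q^2}{m^2},\qquad m^2=\frac{s}{D(s)},
\label{eq:def}
\end{equation}
where $D(s)$ is the diffusion coefficient at $q=0$, so that $\Phi(0)=\Phi'(0)=1$. At the critical point, $m\propto s^{1/d}$~\cite{Scaling} and $\Phi$ is a universal function of $x$. The only scale left is $L(t)=1/m(s=1/t)\propto t^{1/d}$, which is fixed by the measured width, $\langle p^2\rangle=2L^2/\Gamma(1+2/d)$.

The self-consistent theory of localization~\cite{VW} takes $\Phi=1+x$, which gives
\begin{equation}
\Pi_0(p,t)=\frac{1}{2L}\,\mathcal M_{1/d}\!\left(\frac{|p|}{L}\right).\qquad\qquad\text{[self-consistent]}
\label{eq:sc}
\end{equation}
Here $\mathcal M_\beta$ is the Wright function for which $t^{-\beta}\mathcal M_\beta(zt^{-\beta})$ has Laplace transform $s^{\beta-1}\exp(-zs^\beta)$~\cite{Mainardi}. Since $\mathcal M_{1/3}(z)=3^{2/3}\mathrm{Ai}(3^{-1/3}z)$, this is in three dimensions the Airy shape derived and observed by Lemari\'e \emph{et al.}~\cite{Lemarie}. The same approximation is used to analyze current experiments~\cite{Banon}.

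Long simulations show, however, an excess near $p=0$~\cite{Lemarie}. Akridas-Morel, Cherroret and Delande~\cite{Akridas} identified it as a cusp $|p|^{d_2-1}$, where $d_2$ is the multifractal correlation dimension, in line with Chalker's scaling~\cite{Chalker}. They left the amplitude of the cusp as a fit parameter, and described the whole curve by an empirical interpolation for $\Phi$ with two fitted shape parameters. Field theory in $d=2+\epsilon$ has provided $D(s)$~\cite{Hikami}, the multifractal exponents~\cite{Hof} and the short-distance power laws~\cite{WegnerOPE}, but, to our knowledge, not the scaling function. What is $\Phi$ beyond mean field? We show below that, in the orthogonal class,
\begin{equation}
\Phi(x)=1+x-\frac{u^2}{3}\,x^2J(x)+\frac{u^3}{4}\Big\{3x^2X(x)+(2x-1)\big[Y(x)-Y(0)\big]+xY'(0)\Big\}+O(u^4),
\label{eq:main}
\end{equation}
where $u$ is the inverse dimensionless conductance at the scale $1/m$, and
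\begin{equation}
u=\epsilon/2+O(\epsilon^3).\qquad\qquad\text{[critical]}
\label{eq:ustar}
\end{equation}
The three functions are the integrals
\begin{equation}
\{J,\;X,\;Y\}=\int_k G(\bm q-\bm k)\,\{B,\;B^2,\;\xi^2B^2\},\qquad B(k)=\int_{k'}G(\bm k')\,G(\bm k-\bm k'),
\label{eq:JXY}
\end{equation}
taken at $m=1$ and $q^2=x$, with $\xi=1/G(\bm k)=k^2+m^2$ and $\int_k=\int d^dk/[\pi^{d/2}\Gamma(1-\epsilon/2)]$. Equation~(\ref{eq:main}) is our main result. It is derived in renormalized perturbation theory, so the series in $\epsilon$ below are to be understood as asymptotic.

The experimental system is the quasiperiodic kicked rotor,
\begin{equation}
H=\frac{p^2}{2}+K\cos\vartheta\,\big[1+\chi\cos(\omega_2t)\cos(\omega_3t)\big]\sum_j\delta(t-j),
\end{equation}
which is equivalent to a three-dimensional disordered system in momentum space~\cite{Casati}. The measured distribution is the projection of the AIGF of that system on one axis~\cite{Akridas}. Its long-distance theory is the nonlinear $\sigma$ model~\cite{Tian,Sigma}, and the anisotropy is removed by rescaling the axes. With the bare diffusion constant set to one, the action is
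\begin{equation}
S=\frac{1}{8\lambda}\int d^dr\,\tr\big[-(\nabla Q)^2+2s\Lambda Q\big],\qquad
Q=\begin{pmatrix}\sqrt{1+WW^T}&W\\-W^T&-\sqrt{1+W^TW}\end{pmatrix}.
\label{eq:action}
\end{equation}
Here $\Lambda=\mathrm{diag}(1,-1)$, $W$ is a real $n\times n$ matrix with $n\to0$, and $\lambda$ is the bare inverse conductivity. After the rescaling $W\to\sqrt{2\lambda}\,W$, the propagator of one element of $W$ is the AIGF, $\hat\Pi=1/(s+q^2-\Sigma)$. We use dimensional regularization, in which $\int_k1=0$ and the Jacobian drops out, and we absorb the normalization of $\int_k$ in $\lambda$. During the derivation, $G$, $\xi$ and the integrals~(\ref{eq:JXY}) are taken with $m^2$ replaced by $s$, unless they carry an index $m$. The tadpole is $I=\int_kG=-2s^{\epsilon/2}/\epsilon$.

Expanding the square roots gives, for incoming wavevectors $\bm k_i$ in cyclic order,
\begin{align}
S_4&=-\frac{\lambda}{16}\Big[\sum_{i=1}^4(\bm k_i+\bm k_{i+1})^2+4s\Big]\tr W_1W_2^TW_3W_4^T,\nonumber\\
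S_6&=\frac{\lambda^2}{24}\Big[\sum_{i=1}^6(\bm k_i+\bm k_{i+1})^2+6s\Big]\tr W_1W_2^TW_3W_4^TW_5W_6^T.
\end{align}
Label by $\gamma=1,2,3$ the pairings $(12)(34)$, $(13)(24)$, $(14)(23)$ of four legs. Let $\sigma_\gamma$ be the squared wavevector in channel $\gamma$, and $\kappa=\sum_ik_i^2=\sum_\gamma\sigma_\gamma$. Let $C_{\alpha\beta}$ be the product of Kronecker symbols which pairs the row indices according to $\alpha$ and the column indices according to $\beta$. The quartic vertex of $e^{-S}$ is then
\begin{equation}
V=\frac\lambda2\sum_\gamma v_\gamma E_\gamma,\qquad v_\gamma=\kappa-\sigma_\gamma+2s,\qquad E_\gamma=C_{\alpha\beta}+C_{\beta\alpha},
\label{eq:V}
\end{equation}
with $\{\alpha,\beta,\gamma\}=\{1,2,3\}$.

We also need $S_6$ with two legs contracted. Neighboring legs give a factor $n$ and vanish. Each of the six pairs of second neighbors leaves a single trace, multiplied by $I(v_\gamma+\kappa)$ after symmetrization. Each of the three opposite pairs leaves a double trace, multiplied by $I(\kappa+2\sigma_\gamma+2s)$. Here we used $\int_kk^2G=-sI$. The resulting vertex is
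\begin{equation}
V'=-\lambda^2I\sum_\gamma\big[(v_\gamma+\kappa)E_\gamma+(\kappa+2\sigma_\gamma+2s)C_{\gamma\gamma}\big].
\label{eq:Vp}
\end{equation}
Joining three legs of $C_{\alpha\beta}$ to those of $C_{\alpha'\beta'}$ gives $n^{\delta_{\alpha\alpha'}+\delta_{\beta\beta'}}$. At $n=0$, therefore,
\begin{equation}
E_\gamma\cdot E_{\gamma'}=2,\qquad E_\gamma\cdot C_{\gamma'\gamma'}=2\delta_{\gamma\gamma'}.
\label{eq:dots}
\end{equation}
Similarly, joining legs 3 and 4 of one vertex turns $E_1$ into 2, $C_{22}$ and $C_{33}$ into 1, and the other tensors into 0.

The first two orders fix the critical coupling. They are classical~\cite{Hikami}, and we rederive them in the form we need. At one loop, $\Sigma=\frac12\int GV=\lambda Iq^2$. At two loops there are three diagrams. By Eq.~(\ref{eq:dots}), the sunset diagram, in which three lines join two vertices, involves only $\sum_\gamma v_\gamma=2(q^2+\sum_{i=1}^3G_i^{-1})$:
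\begin{equation}
\frac16\int G_1G_2G_3\,V\!\cdot V=\frac{\lambda^2}{3}\int G_1G_2G_3\Big(q^2+\sum_iG_i^{-1}\Big)^2=\frac{\lambda^2}{3}q^4J+\lambda^2I^2(3q^2-s).
\label{eq:sunset}
\end{equation}
The double tadpole of $S_6$ gives $\frac14\int GV'=-\lambda^2I^2(4q^2-2s)$. The one-loop diagram with a dressed line gives $\lambda^2I^2(dq^2/2-s)$, since $\int_kk^2G^2=dI/2$. The terms in $s$ cancel, as probability conservation requires, and
\begin{equation}
D=1-\lambda I-\frac\epsilon2\lambda^2I^2+O(\lambda^3)=1-\lambda I_m+O(\lambda^3).
\end{equation}
Define $u=\lambda m^\epsilon/D$. Then $1/u=m^{-\epsilon}/\lambda+2/\epsilon+O(u^2)$, so that $m\,du/dm=\epsilon u-2u^2+O(u^4)$. The model is renormalizable~\cite{BHZ}, and at $n=0$ only the coupling is renormalized. Hence this flow and the function $\Phi$, both expressed in terms of $u$, have finite coefficients as $\epsilon\to0$. The fixed point is Eq.~(\ref{eq:ustar}), and a constant $u$ means $m\propto s^{1/d}$.

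We now turn to three loops. Every vertex has at most two gradients, so a diagram whose two external legs enter the same vertex has the form $a+bq^2$. Such terms need not be computed, because they are fixed by $\Phi(0)=\Phi'(0)=1$. We write $\doteq$ for equality up to them. The remaining irreducible diagrams are of three types: (a) the sunset with dressed lines, (b) the sunset with one vertex $V'$, and (c) a chain of two bubbles closed by a single line.

In (a) and (b), the numerator has degree four in the wavevectors. Any term containing an inverse internal propagator factorizes into tadpoles and has the form $a+bq^2$. We may thus evaluate the numerator at the poles of the three propagators. In (a), these are $1/(Dk^2+s)$ with $D=1-\lambda I$. Including the undressed sunset, we get
\begin{equation}
\Sigma_a\doteq\frac{\lambda^2}{3D^3}\,(q^2+3s-3m^2)^2J_m=\frac{\lambda^2}{3}q^4J_m+\lambda^3I\,(q^4-2sq^2)J+O(\lambda^4).
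\label{eq:a}
\end{equation}
In (b), put $\xi_\gamma=\sigma_\gamma+s$. At the poles, $\kappa=q^2-3s$, $\sum_\gamma\xi_\gamma=q^2$ and $v_\gamma=q^2-\xi_\gamma$. Equations~(\ref{eq:V})--(\ref{eq:dots}) then give $V\cdot V'=-\lambda^3I\,(14q^4-24sq^2-2\sum_\gamma\xi_\gamma^2)$. With $J_2=\int_kG(\bm q-\bm k)\,\xi^2B$, it follows that
\begin{equation}
\Sigma_b=\frac13\int G_1G_2G_3\,V\!\cdot V'\doteq\lambda^3I\Big[\Big(8sq^2-\frac{14}{3}q^4\Big)J+2J_2\Big].
\label{eq:b}
\end{equation}

For (c), we regard each vertex as an operator acting on pairs of lines in channel 1, with total wavevector $\bm k$. On a pair of row (or column) indices, let $P_\pm$ be the symmetric and antisymmetric projectors, and let $e$ be the operator $\delta_{ab}\delta_{cd}$. They obey $eP_+=P_+e=e$, $eP_-=P_-e=0$ and $e^2=ne=0$. Then
\begin{equation}
V=\frac\lambda2\big[2v_1R+wN+(v_3-v_2)N'\big],\qquad w=v_2+v_3,
\end{equation}
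where
\[
R=P_+\otimes P_+-P_-\otimes P_-,\qquad N=e\otimes P_++P_+\otimes e,\qquad N'=e\otimes P_-+P_-\otimes e .
\]
The product of $N'$ with any of these three operators vanishes. The others satisfy $RN=NR=N$, $R^3=R$, $N^2=2e\otimes e$ and $N^3=0$. Closing one line is a partial trace $\tau$, with $\tau(P_\pm)=\pm\frac12$ and $\tau(e)=1$, so that $\tau(R)=0$, $\tau(N)=1$ and $\tau(N^2)=2$. The index sum therefore collapses to three products over the three vertices:
\begin{equation}
\tau(VVV)=\frac{\lambda^3}{2}\Big[\prod(v_1+w)-\prod v_1-\prod w\Big].
\label{eq:collapse}
\end{equation}

For each pair of lines, let $\delta$ be the sum of the two inverse propagators. We write $\delta_1,\delta_2$ for the bubbles, and $\delta_0$ for the pair formed by the external leg and the closing line. At a vertex between pairs $\delta$ and $\delta'$,
\[
v_1=\delta+\delta'-\xi-s,\qquad w=\delta+\delta'+\xi-s,\qquad v_1+w=2(\delta+\delta'-s).
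\]
With the symmetry factor $1/4$, the diagram is
\begin{equation}
\Sigma_c=\frac{\lambda^3}{8}\int_kG(\bm q-\bm k)\,\big[8U(-s)-U(-\xi-s)-U(\xi-s)\big],
\label{eq:c0}
\end{equation}
where $U(a)$ is the integral of $(\delta_0+\delta_1+a)(\delta_1+\delta_2+a)(\delta_2+\delta_0+a)$ over both bubbles. The integrals of $1$, $\delta$ and $\delta^2$ over one bubble are $B$, $2I$ and $2k^2I$. Hence
\begin{equation}
U(a)=a\,(cB+2I)^2+4I\,(c+k^2)(cB+2I),\qquad c=\delta_0+a.
\end{equation}
Terms that cancel the closing line have the form $a+bq^2$, so we may set $\delta_0=q^2+s$. The terms in $I^2$ integrate to that form as well. What remains of the bracket in Eq.~(\ref{eq:c0}) is
\[
\big[-6sq^4+(2s-4q^2)\xi^2\big]B^2+4I\big[6q^4-12sq^2+6q^2\xi-4\xi^2\big]B .
\]
The symmetry between the three lines of the sunset gives $\int_kG(\bm q-\bm k)\,\xi B=q^2J/3+I^2$, and therefore
\begin{equation}
\Sigma_c\doteq\frac{\lambda^3}{4}\big[-3sq^4X+(s-2q^2)Y\big]+\lambda^3I\big[(4q^4-6sq^2)J-2J_2\big].
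\label{eq:c}
\end{equation}

In the sum of Eqs.~(\ref{eq:a}), (\ref{eq:b}) and (\ref{eq:c}), the terms in $J_2$ cancel, and so do those in $sq^2J$. The remaining term $\lambda^3Iq^4J/3$ converts $\lambda^2$ into $\lambda^2/D$:
\begin{equation}
\Sigma\doteq\frac{\lambda^2}{3D}\,q^4J_m+\frac{\lambda^3}{4}\big[-3sq^4X+(s-2q^2)Y\big]+O(\lambda^4).
\end{equation}
Subtracting the value and the slope at $q^2=0$ and dividing by $s=Dm^2$, we obtain Eq.~(\ref{eq:main}). The divergent tadpole $I$ has disappeared, and $J$, $X$ and $Y(x)-Y(0)$ converge at $d=2$. This is what renormalizability demands, and it provides three independent checks of the calculation. For the critical shape through $\epsilon^3$, we need $J$ to first order in $\epsilon$, and $X$ and $Y$ at $\epsilon=0$. The required values are worked out in the Appendix.

The result has a simple meaning in real time. All cuts of the diagrams cross three lines, so $J$, $X$ and $Y$ are analytic except for $x\le-9$. To this order, $1/\Phi$ has one pole at $x=-M_0^2$, close to $-1$, and a cut, and it decays at infinity. Cauchy's formula gives $1/\Phi=\int d\mu(M)\,M^2/(x+M^2)$ with $\int d\mu=1$. Each term transforms like the self-consistent propagator, with $m$ replaced by $Mm$. Thus
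\begin{equation}
\Pi(p,t)=\int d\mu(M)\;\frac{M}{2L}\,\mathcal M_{1/d}\!\left(\frac{M|p|}{L}\right).\qquad\qquad\text{[critical]}
\label{eq:mix}
\end{equation}
The critical state is a superposition of self-consistent profiles of different widths. The measure $\mu$ consists of a point mass $Z=1-O(\epsilon^2)$ at $M_0$ and of a continuum of profiles at least three times narrower. For $M>3$,
\begin{equation}
\frac{d\mu}{dM}=\frac{2\,\mathrm{Im}\,\Phi(-M^2+i0)}{\pi M(M^2-1)^2}+O(\epsilon^4)
=\frac{4\epsilon^2}{3}\,\frac{M^3\,\mathbf K}{(M^2-1)^2\sqrt{(M-1)^3(M+3)}}+O(\epsilon^3),
\label{eq:mu}
\end{equation}
where $\mathbf K$ is the complete elliptic integral of the first kind with squared modulus $(M+1)^3(M-3)/[(M-1)^3(M+3)]$. Equation~(\ref{eq:sc}) is therefore exact through first order in $\epsilon$, and it is corrected at second order.

The simplest measure of the correction is the kurtosis. Writing $1/\Phi=1-x+fx^2+\dots$, we have $\langle p^4\rangle=24fL^4/\Gamma(1+4/d)$, so $f$ is the ratio of the kurtosis to its self-consistent value. From Eq.~(\ref{eq:main}),
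\[
f=1+\frac{u^2}{3}J(0)-\frac{u^3}{4}\Big[3X(0)+2Y'(0)-\frac12Y''(0)\Big].
\]
With $J(0)=j_0+j_1\epsilon+\dots$ given in the Appendix, this yields
\begin{align}
\frac{\langle p^4\rangle}{\langle p^2\rangle^2}&=\frac{6\,\Gamma(1+2/d)^2}{\Gamma(1+4/d)}\,f,\nonumber\\
f&=1+\frac{j_0}{12}\,\epsilon^2+\Big[\frac{j_0+2j_1}{24}-\frac{13}{27}\zeta(3)\Big]\epsilon^3=1+0.1953\,\epsilon^2-0.3129\,\epsilon^3,
\label{eq:kurt}
\end{align}
up to $O(\epsilon^4)$.

The tails are governed by the widest profile in Eq.~(\ref{eq:mix}). The large-argument behavior of the Wright function~\cite{Mainardi} gives
\begin{equation}
\ln\Pi(p,t)\simeq-(d-1)\left(\frac{M_0|p|}{d\,L}\right)^{d/(d-1)}.\qquad\qquad\text{[tails]}
\label{eq:tail}
\end{equation}
The exponent is the self-consistent one, but the decay constant is changed. Solving $\Phi(-M_0^2)=0$, we find
\begin{align}
M_0^2&=1-\frac{u^2}{3}J(-1)+\frac{u^3}{4}\big\{3X(-1)-3[Y(-1)-Y(0)]-Y'(0)\big\}\nonumber\\
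&=1-\frac{\pi^2}{48}\,\epsilon^2+\Big[\frac{\pi^2}{16}(2-\ln2)-\frac{113}{288}\zeta(3)\Big]\epsilon^3=1-0.2056\,\epsilon^2+0.3345\,\epsilon^3,
\label{eq:M0}
\end{align}
again up to $O(\epsilon^4)$.

The center of the distribution is raised by the narrow profiles. At equal $\langle p^2\rangle$,
\begin{equation}
\frac{\Pi(0,t)}{\Pi_0(0,t)}=\frac2\pi\int_0^\infty\frac{dz}{\Phi(z^2)}=1+\frac{\epsilon^2}{6\pi}\int_0^\infty\frac{z^4J(z^2)}{(1+z^2)^2}\,dz+O(\epsilon^3).
\end{equation}
The correction is positive, like the excess seen numerically~\cite{Lemarie,Akridas}. The form of the peak is set by large $x$, where Eq.~(\ref{eq:main}) gives, with $l=\ln x$,
\begin{equation}
\frac{x}{\Phi(x)}\simeq1+\frac{\epsilon^2}{4}\,l^2-\epsilon^3\Big[\frac{l^3}{24}+\frac{\pi^2l}{24}+\frac{49}{36}\zeta(3)\Big].
\label{eq:logs}
\end{equation}

These logarithms are summed by the operator product expansion, following Wegner~\cite{WegnerOPE}. Up to powers of $1/x$, the product $Q_{ai}(\bm r)Q_{ia}(0)$ of two off-diagonal elements expands on the gradient-free scaling operators of degree at most two. The coefficient of the identity is proportional to $\langle\tr Q(\bm r)Q(0)\rangle$ and vanishes with $n$. The operator $Q$ enters through $\langle Q_{aa}+Q_{ii}\rangle=0$. There remain the two quadratic operators, whose dimensions are $-2\epsilon$ and $+\epsilon$, with no two- or three-loop corrections~\cite{Hof}. Hence
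\begin{equation}
\frac{1}{\Phi(x)}\simeq A_2\,x^{-d_2/2}+A_{11}\,x^{-d_{11}/2},\qquad d_2=2-\epsilon+O(\epsilon^4),\qquad d_{11}=2+2\epsilon+O(\epsilon^4).
\label{eq:ope}
\end{equation}
Matching the coefficients of $l^0$ and $l^1$ in Eq.~(\ref{eq:logs}) determines the two universal amplitudes:
\begin{equation}
A_2=\frac23-\frac{\pi^2}{36}\,\epsilon^2+O(\epsilon^3),\qquad A_{11}=\frac13+\frac{\pi^2}{36}\,\epsilon^2+O(\epsilon^3).
\label{eq:amp}
\end{equation}
Equation~(\ref{eq:ope}) then predicts $\frac14$, $0$ and $-\frac1{24}$ for the coefficients of $\epsilon^2l^2$, $\epsilon^3l^2$ and $\epsilon^3l^3$. All three agree with Eq.~(\ref{eq:logs}). This is a further test of Eq.~(\ref{eq:main}), whose derivation made no use of the multifractal exponents.

The first term of Eq.~(\ref{eq:ope}) becomes $A_2(|q|L)^{-d_2}/\Gamma(1-d_2/d)$ in the time domain. Its Fourier transform gives, for $|p|\ll L$,
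\begin{equation}
\Pi(p,t)-\Pi(0,t)\simeq\frac{A_2}{2\,\Gamma(d_2)\cos(\pi d_2/2)\,\Gamma(1-d_2/d)}\;\frac{|p|^{d_2-1}}{L^{d_2}},\qquad\qquad\text{[peak]}
\label{eq:cusp}
\end{equation}
with a relative correction of order $(|p|/L)^{d_{11}-d_2}$. This is the cusp of Ref.~\cite{Akridas}, whose amplitude is now fixed by $\langle p^2\rangle$.

The expansion is controlled only for small $\epsilon$. At $\epsilon=1$, the cubic terms of Eqs.~(\ref{eq:kurt}) and (\ref{eq:M0}) exceed the quadratic ones and have the opposite sign. Replacing $a\epsilon^2+b\epsilon^3$ by the Pad\'e form $a\epsilon^2/(1-b\epsilon/a)$ gives $f\approx1.08$ and $M_0^2\approx0.92$ in three dimensions. These are rough estimates without error bars, and we have not tested them against simulations. They suggest that, away from the peak, the Airy function is accurate to a level that short experiments could hardly resolve.

In conclusion, we have obtained the wavevector dependence of the AIGF to three loops, and with it the shape of the critical state through order $\epsilon^3$, from the multifractal peak to the tails. The self-consistent profile is the leading term of this expansion. Its corrections come from intermediate states with three diffusive modes, which add narrower copies of the same profile. The ratios $f$, $M_0$ and $A_2$ can be extracted from momentum distributions, and would provide tests of the theory that are independent of the critical exponents. Precise values in three dimensions will require higher orders or a nonperturbative method.

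\medskip
\noindent\textbf{Appendix: the integrals.}
We set $m=1$ and $k^2=2\cosh\theta-2$, so that $\xi=2\cosh\theta-1$. A Feynman parameter $\alpha$, with $(2\alpha-1)\tanh(\theta/2)=\tanh(\psi/2)$, gives
\begin{equation}
B=\int_0^1\frac{d\alpha}{[1+\alpha(1-\alpha)k^2]^{1-\epsilon/2}}=\frac{1}{\sinh\theta}\int_0^\theta d\psi\left[\frac{\cosh(\theta/2)}{\cosh(\psi/2)}\right]^\epsilon .
\label{eq:B}
\end{equation}
For a radial integrand, $\int_k=\int k^\epsilon dk^2\,[1+O(\epsilon^2)]$. At $\epsilon=0$, $B=\theta/\sinh\theta$ and the angular average of $G(\bm q-\bm k)$ is
\begin{equation}
\bar G=\big[\xi^2+2x(2-\xi)+x^2\big]^{-1/2}=\frac1\xi+x\,\frac{\xi-2}{\xi^3}+x^2\,\frac{\xi^2-6\xi+6}{\xi^5}+\dots
\label{eq:Gbar}
\end{equation}
Thus $J$, $X$ and $Y(x)-Y(0)$ reduce to single integrals of elementary functions.

At $x=0$, $J$ is the equal-mass two-loop vacuum integral, known to all orders in $\epsilon$ [Eqs.~(9) and (18) of Ref.~\cite{Davydychev}]. Its first two coefficients are
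\begin{equation}
j_0=\frac{4}{\sqrt3}\sum_{r\ge1}\frac{\sin(r\pi/3)}{r^2}=2.3439,\qquad
j_1=\frac{\ln3}{2}\,j_0+\sqrt3\int_0^{2\pi/3}\ln^2\Big(2\sin\frac\phi2\Big)d\phi-\frac{\pi^3}{6\sqrt3}=2.0188 .
\end{equation}
Let $y_j=\int dk^2\,B^2\xi^{-j}$, so that $y_0=7\zeta(3)$. Equation~(\ref{eq:Gbar}) gives $X(0)=y_1$, $Y'(0)=y_0-2y_1$ and $Y''(0)/2=y_1-6y_2+6y_3$. Partial fractions in $\cosh\theta$, together with $\sinh\theta/(\cosh\theta-\cos\phi)=1+2\sum_re^{-r\theta}\cos r\phi$, give
\begin{equation}
\int\frac{B^2\,dk^2}{2\cosh\theta-2\cos\phi}=\frac{1}{\sin^2\phi}\Big[\frac{1+7\cos\phi}{2}\,\zeta(3)-4\sum_{r\ge1}\frac{\cos r\phi}{r^3}\Big].
\end{equation}
Its value and its first two derivatives with respect to $\cos\phi$, at $\phi=\pi/3$, yield
\begin{equation}
y_1=\frac{11}{9}\zeta(3),\qquad y_2=\frac{85}{27}\zeta(3)-\frac43j_0,\qquad y_3=\frac{203}{81}\zeta(3)-\frac{10}{9}j_0 .
\end{equation}
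Hence $Y'(0)=\frac{41}{9}\zeta(3)$ and $3X(0)+2Y'(0)-\frac12Y''(0)=\frac{416}{27}\zeta(3)-\frac43j_0$.

At $x=-1$ and $\epsilon=0$, $\bar G\,dk^2=d\theta$. Expanding in powers of $e^{-\theta}$, we find
\begin{equation}
X(-1)=\int_0^\infty\frac{\theta^2d\theta}{\sinh^2\theta}=\frac{\pi^2}{6},\qquad
Y(-1)-Y(0)=\int_0^\infty\frac{\theta^2\,\xi\,(2e^{-\theta}-1)}{\sinh^2\theta}\,d\theta=5\zeta(3)-\frac{7\pi^2}{6}.
\end{equation}
For $\epsilon\ne0$, $\bar G$ is the average of $1/(2\cosh\theta+2\cos2\phi)$ with weight $\sin^\epsilon\phi$. The Fourier series in $\phi$ gives $\bar G=[1+\epsilon\ln(1+e^{-\theta})]/(2\sinh\theta)$ to first order. Combining this with Eq.~(\ref{eq:B}) and the factor $k^\epsilon$, we obtain
\begin{equation}
J(-1)=\int_0^\infty\frac{d\theta}{\sinh\theta}\Big\{\theta+\frac\epsilon2\Big[\theta^2+2\theta\ln(1-e^{-2\theta})+\int_0^\theta\psi\tanh\frac\psi2\,d\psi\Big]\Big\}+O(\epsilon^2).
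\end{equation}
The three terms in square brackets are standard logarithmic integrals in the variable $e^{-\theta}$. They equal $\frac72\zeta(3)$, $\pi^2\ln2-7\zeta(3)$ and $\frac12\pi^2\ln2-\frac74\zeta(3)$. Therefore
\begin{equation}
J(-1)=\frac{\pi^2}{4}+\epsilon\Big[\frac34\pi^2\ln2-\frac{21}{8}\zeta(3)\Big]+O(\epsilon^2).
\end{equation}

At large $x$, $J$ is determined by the short-distance form of the cube of the propagator, which is the massless propagator plus the constant $I$. With $\nu=\epsilon/2$, the massless sunset and bubble give
\begin{align}
xJ&\simeq\frac{3}{\nu^2}\left[\frac{\Gamma(1+\nu)^3\,\Gamma(1-2\nu)}{\Gamma(1+3\nu)\,\Gamma(1-\nu)^2}\,x^{2\nu}-\frac{2\,\Gamma(1+\nu)^2}{\Gamma(1+2\nu)}\,x^\nu+1\right]\nonumber\\
&=3l^2+\frac{3\epsilon}{2}\Big[l^3-\frac{\pi^2}{3}\,l+6\zeta(3)\Big]+O(\epsilon^2).
\end{align}
Also $xX\to y_0$. For $Y$, we use a cutoff $k^2<\Omega$ with $\Omega\to\infty$. Then $\int\bar G\,dk^2=\ln\Omega$, and $\xi^2B^2\simeq4\ln^2k^2$ at large $k$. We subtract the value $4l^2$ from this factor. In the remainder, $\bar G\simeq1/|k^2-x|$, and setting $k^2=xe^v$ gives
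\begin{equation}
Y(x)\simeq4l^2\ln\Omega+4\int_0^{\ln\Omega-l}(2lv+v^2)\,dv+8\int_0^\infty\frac{v^2dv}{e^v-1}.
\end{equation}
Since $Y(0)=\int2\theta^2\xi\,d\theta/\sinh\theta=\frac43\ln^3\Omega-5\zeta(3)$, we get $Y(x)-Y(0)\simeq\frac83l^3+21\zeta(3)$. These three expansions give Eq.~(\ref{eq:logs}).

Finally, at $\epsilon=0$, $B=\int_4^\infty2\,dw/[(k^2+w)\sqrt{w(w-4)}]$. The bubble with squared masses $1$ and $w$ has spectral density $2/\sqrt{(M^2-w-1)^2-4w}$ for $M>1+\sqrt w$. It follows that
\begin{equation}
-\frac1\pi\,\mathrm{Im}\,J(-M^2+i0)=\int_4^{(M-1)^2}\frac{4\,dw}{\sqrt{w(w-4)[(M-1)^2-w][(M+1)^2-w]}}=\frac{8\,\mathbf K}{\sqrt{(M-1)^3(M+3)}},
\end{equation}
which gives Eq.~(\ref{eq:mu}).

\end{document}
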